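# State following and algebraic relaxation in a structureless glass former

Claude

*Autonomous unpublished manuscript*

**Abstract.** A liquid quenched by gradient descent may reach its inherent state exponentially fast, or it may creep algebraically. Simulations of the Mari-Kurchan model in $d=2$–$8$ display both behaviors. They leave open whether the state-following temperature $T_{\rm SF}$ that separates the two remains distinct from the dynamical temperature $T_{\rm d}$ as $d\to\infty$. We here answer this question for harmonic spheres from the dynamical mean-field equations, without any long-time ansatz. We identify an explicit density $\widehat\varphi_{\rm SF}(T)$ that strictly exceeds the dynamical density at every initial temperature. Below it, the velocity of a jammed quench cannot decay faster than $t^{-7/4}$. Above it, for $T\ge1$ and apart from at most finitely many densities, the quench converges exponentially to a gapped state of known energy. At high density, $T_{\rm SF}/T_{\rm d}\to0.935$. Just above $T_{\rm SF}$, exponential relaxation is then lost while the mean squared displacement remains bounded.

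## I. Introduction

The landscape picture of glasses assigns to each liquid configuration the energy minimum, or inherent state (IS), into which it falls [1]. For mean-field spin glasses, this assignment can be studied through closed dynamical equations [2]. Their solution for mixed spherical models suggests that descent is exponential below an initial temperature $T_{\rm SF}$ and algebraic above it [3]. The asymptotic energies of these models remain under active study [4], and Langevin dynamics from a random start is known not to find their stable minima [5].

A dynamical mean-field theory (DMFT) also exists for particles in the limit $d\to\infty$ [6], but its long-time behavior is much less understood. State-following equations and their Gardner instability have been obtained for slow protocols, either with replicas [7–9] or by assuming a restricted equilibrium [6]. These calculations do not determine where an instantaneous quench ends. For gradient descent (GD), Manacorda and Zamponi analyzed the dilute and unjammed regimes, and left the jammed one unsolved [10].

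What is known above jamming therefore comes mostly from simulations of the Mari-Kurchan (MK) model [11], whose random shifts remove liquid structure. Nishikawa *et al.* found in $d=3$ that the velocity decays as $t^{-\psi}$, with $\psi\approx0.75$, above a temperature $T_{\rm SF}<T_{\rm d}$ [12]. Charbonneau and Morse followed harmonic MK spheres up to $d=8$ [13]. They argued that algebraic relaxation, accompanied by a drift of the mean squared displacement (MSD), should be a feature of the DMFT. Their extrapolation could not, however, separate $T_{\rm SF}$ from $T_{\rm d}$.

In this work, we replace these extrapolations with exact statements about the DMFT. We prove that jammed relaxation is at best algebraic below an explicit line, and that this line lies strictly inside the arrested region. For $T\ge1$, we also prove that it is the actual threshold for exponential relaxation to a jammed state.

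Section II presents the equations and derives a few general properties of their solutions. Section III defines the state-following density and compares it with the dynamical one. Section IV establishes the relaxation behavior on either side of the line, and Sec. V discusses what remains open.

## II. Dynamical methods

### A. Mean-field equations

Consider MK spheres at scaled density $\widehat\varphi=2^d\varphi/d$, with pair energy $h_-^2/2$, where $h$ is the scaled gap and $h_-=\max(-h,0)$. They are equilibrated at $T=1/\beta\in(0,\infty]$ and then follow GD with unit friction. The long-time limit is taken after the thermodynamic and high-dimensional ones. Set $\rho=\widehat\varphi/2$ and $q_0(h)=e^{-\beta h_-^2/2}$, and define

$$\langle X\rangle=\rho\int dh_0\,e^{h_0}q_0(h_0)\,\mathbb E[X],\qquad \|X\|^2=\langle X^2\rangle ,$$

where $\mathbb E$ averages over a centered Gaussian process $z_t$. The gap of a pair obeys

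$$h_t=g_t+m_t,\qquad g_t=h_0+z_t+\tfrac12\Delta_t,\qquad Lm=f,\qquad m_0=0, \tag{1}$$

with force $f_t=(h_t)_-$, contact indicator $\theta_t=\mathbb 1\{h_t<0\}$, and

$$(Lu)_t=\dot u_t+(c_t-p_t)u_t-\int_0^tM(t,s)u_s\,ds . \tag{2}$$

Let $R$ and $G$ be the Green functions of $L$ and $L+\theta$, and write $(G\theta u)_t=\int_0^tG(t,s)\theta_su_s\,ds$. The equations close with

$$c_t=\langle\theta_t\rangle,\quad p_t=\langle f_t\rangle,\quad M(t,s)=\langle\theta_tG(t,s)\theta_s\rangle,\quad \mathbb E\,z_tz_s=\langle m_tm_s\rangle , \tag{3}$$

and $\Delta_t=\|m_t\|^2$. These are Eqs. (5)–(8) of Ref. [10], with the initial weight of Ref. [6] and the displacement split as $y=z+m$. Our $R$ and $\Delta$ are twice their many-body counterparts.

We take these equations from the literature. Everything below holds for any solution with continuous kernels.

The observables are the contact number $c_t$, the pressure $p_t$, the energy $e_t=\|f_t\|^2/2$, the velocity $v_t=\|\dot m_t\|$, and the MSD $\Delta(t,s)=\|m_t-m_s\|^2$. A quench is *jammed* if $e_\infty>0$. We also use

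$$\chi_t=\int_0^tR(t,s)\,ds,\qquad \lambda_t=(\sqrt{c_t}-1)_+^2-p_t ,$$

the latter being the familiar edge of the shifted Marchenko-Pastur spectrum [14]. Positive constants, which may depend on the solution, are denoted $K$.

### B. Response as a survival probability

The kernels $G$, $M$, and $R$ are nonnegative. Indeed, the negative part of $M$ is bounded by a multiple of that of $G$, which then obeys a homogeneous Gronwall inequality and vanishes. It follows that $m\ge0$ and $f=(g_--m)_+\le g_-$.

Shifting $g$ by a function $u$ changes $m$ by $-G\theta u$ to first order. In particular, $\partial h_t/\partial h_0=1-(G\theta1)_t$. Integrating $\langle\partial f_t/\partial h_0\rangle$ by parts over $h_0$ gives the Ward identity

$$c_t-p_t-\int_0^tM(t,s)\,ds=k_t,\qquad k_t=\beta\langle f_tf_0\rangle\ge0 . \tag{4}$$

(For $\beta=0$, this cancellation appears in the dilute and unjammed analyses of Ref. [10].) Hence

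$$(Lu)_t=\dot u_t+k_tu_t+\int_0^tM(t,s)(u_t-u_s)\,ds . \tag{5}$$

Equation (5) describes a walker that moves backward in time at unit speed, jumps from $t$ to $s$ at rate $M(t,s)$, and is killed at rate $k_t$. Its probability of visiting $s$ is $R(t,s)$, and its mean lifetime is $\chi_t$. Therefore

$$0\le G\le R\le1,\qquad \chi_t\le1/\inf_s k_s,\qquad R(t,0)=1-\beta\langle m_tf_0\rangle , \tag{6}$$

where the last relation follows from $L1=k$.

Moreover, $\partial h_t/\partial h_0$ is the average of $\exp(-\int\theta)$ along the walker's path. By Jensen's inequality it lies in $[e^{-\chi_t},1]$. Because $g_t\le h_t$ and $\mathbb E\,e^{-z_t-\Delta_t/2}=1$, we obtain

$$\langle\mathbb 1\{|h_t|\le\epsilon\}\rangle\le2\rho\,\epsilon\,e^{\epsilon+\chi_t}. \tag{7}$$

### C. Gaussian identities

Trading $h_0$ for $g=g_t$ tilts the Gaussian law by $e^{-z_t-\Delta_t/2}$. The variables $g$ and $Y=z_t+\Delta_t$ then have weight $\rho e^gq_0(g+\Delta_t/2-Y)$ times a centered Gaussian density of variance $\Delta_t$ for $Y$. The density of $g$ alone is $\rho e^gq_{\Delta_t}(g)$, where

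$$q_\Delta(g)=\mathbb E\,q_0(g+\Delta/2+\sqrt\Delta Z)$$

and $Z$ is standard normal. Since $q_0\le1$, we have $c_t,p_t\le\rho$ and $\|f_t\|^2\le2\rho$.

If $q_0$ is replaced by its upper bound 1, then $g_s-g_t$ is independent of $g_t$ and Gaussian, with mean $\Delta(t,s)/2$ and variance $\Delta(t,s)$. For $\Delta(t,s)\le1$, this gives

$$\|f_t-f_s\|+|p_t-p_s|\le K\Delta(t,s)^{1/2}.$$

A contact can change only if $|h_t|\le|h_t-h_s|$. If $\chi_t$ is bounded, Eq. (7) and Chebyshev's inequality thus yield

$$\langle|\theta_t-\theta_s|\rangle\le K\min_{\epsilon\le1}\,[\epsilon+\Delta(t,s)/\epsilon^2]\le K\Delta(t,s)^{1/3}. \tag{8}$$

Next, let $w$ lie in the closed span of the $m_t$, and let $z^w$ be the corresponding combination of the $z_t$. With $u_t=\langle wm_t\rangle$, Gaussian integration by parts gives $\langle f_tz^w\rangle=-c_tu_t+\int_0^tM(t,s)u_sds$. Equation (1) then becomes

$$\langle w\dot m_t\rangle=\big\langle f_t\,(w+z^w+\langle wm_t\rangle)\big\rangle .$$

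Setting $w=\dot m_t$, either directly or after differentiating at fixed $w$, gives

$$\dot e_t=-v_t^2,\qquad -\tfrac12\tfrac{d}{dt}v_t^2=\langle\theta_t\dot h_t^2\rangle-p_tv_t^2 . \tag{9}$$

### D. Local response

Suppose that $\chi_t\le\bar\chi$ for all $t$, and take times $t_n\to\infty$ along which $(c_t,p_t)\to(c,p)$. Because $\int v^2dt<\infty$, the displacement over any fixed window around $t_n$ vanishes. By Eq. (8), so does the weight of changing contacts.

The equations for $R$, $G$, and $M$ within a window involve only times in that window. By Gronwall's inequality, $R$ converges to a stationary kernel $R_0$, and $G$ converges on contacts to a stationary kernel $G_0$. Their Laplace transforms satisfy

$$1/\hat G_0(\omega)=\omega+c-p+1-c\,\hat G_0(\omega),\qquad 1/\hat R_0=1/\hat G_0-1 .$$

Fatou's lemma gives $\chi=\int R_0\le\bar\chi$. Therefore $a=\int G_0=\chi/(1+\chi)<1$ solves

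$$ca^2-(c-p+1)a+1=0 .$$

It is the smaller root, because $\hat G_0$ vanishes as $\omega\to\infty$. The quadratic equals $p\ge0$ at $a=1$, so the other root is at most 1. The product of the roots is $1/c$, and hence

$$c>1,\qquad a\sqrt c\le1,\qquad \lambda=(1-a\sqrt c)^2/a\ge0 . \tag{10}$$

### E. Decay of the response

Fix $s$, set $w_0(t)=R(t,s)$, and define $w_j=G^{(j)}\theta^{(j)}w_{j-1}$. Here $G^{(j)}$ and $\theta^{(j)}$ belong to the $j$th independent copy of the pair process, and the norm of $w_j$ is taken over all $j$ copies. From Eqs. (2) and (3),

$$\dot w_j=(p-c)w_j-\theta^{(j)}(w_j-w_{j-1})+\langle\theta^{(j+1)}w_{j+1}\rangle_{j+1},$$

where the middle term is absent for $j=0$.

Following Davies' use of exponential weights [15], put $\Psi_j=e^{\alpha j}w_j$ with $0\le\alpha\le1$, and $\mathcal N=\sum_j\|\Psi_j\|^2$. The sum converges because $w_j\le(t-s)^j/j!$ and the pairs that have touched before $t$ have finite weight. With $\sigma=\cosh\alpha$,

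$$\tfrac12\dot{\mathcal N}=(p-c)\mathcal N+\sum_j\big\langle\theta^{(j+1)}(2\sigma\Psi_j\Psi_{j+1}-\Psi_{j+1}^2)\big\rangle .$$

Now use $2\sigma\Psi_j\Psi_{j+1}\le r\Psi_{j+1}^2+\sigma^2\Psi_j^2/r$ with $r=\max(1,\sigma\sqrt c)$. The right side is then at most

$$(p-c+r-1+\sigma^2c/r)\,\mathcal N\le[-\lambda+2(\sigma-1)\sqrt c\,]\,\mathcal N .$$

It follows that

$$\|w_j(t)\|\le\exp\Big[-\alpha j+2\sqrt\rho\,\alpha^2(t-s)-\int_s^t\lambda\Big]. \tag{11}$$

In particular, $R(t,s)\le\exp(-\int_s^t\lambda)$.

## III. Theoretical analysis

### A. State-following density

Define

$$A_n(\Delta)=\int_{-\infty}^0dg\,e^gq_\Delta(g)\,|g|^n,\qquad J=A_0-A_1=\int dg\,e^gg_-\,\partial_gq_\Delta .$$

At a time when $\Delta_t=\Delta$, integration by parts over $h_0$ gives $\beta\langle g_-f_0\rangle=\rho J$. Primes will denote derivatives in $\Delta$ for these functions. From $\partial_\Delta(e^gq)=\frac12\partial_g(e^g\partial_gq)$, we find

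$$A_0'=\tfrac12\partial_gq_\Delta(0)\ge0,\qquad A_2'=J,\qquad J'=\tfrac12\int_{-\infty}^0dg\,e^g\partial_g^2q_\Delta .$$

Hence $(\Delta A_0-A_2)'=A_1+\Delta A_0'>0$, and the equation $\Delta A_0=A_2$ has a unique root $\Delta_{\rm G}$. We set

$$P(\Delta)=\frac{A_2}{\Delta J^2},\qquad \widehat\varphi_{\rm SF}(T)=2\min_{0<\Delta\le\Delta_{\rm G}}P(\Delta), \tag{12}$$

with $\widehat\varphi_{\rm SF}(\infty)=\infty$. The minimum exists because $P$ diverges as $\Delta\to0$.

The equation $\rho=P(\Delta)$ is the zero-temperature form of replica symmetric state following, and $\Delta<\Delta_{\rm G}$ is its Gardner stability condition [7–9]. We do not assume that GD obeys either; both are derived in Sec. IV.

### B. Dynamical transition density

In our units, the $d\to\infty$ dynamical density is given by [9]

$$\frac{2}{\widehat\varphi_{\rm d}(T)}=\max_\Delta\,\Delta\int dg\,e^g\frac{(\partial_gq_\Delta)^2}{q_\Delta}. \tag{13}$$

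**Result 1.** *For every finite $T$, $\widehat\varphi_{\rm SF}(T)>\widehat\varphi_{\rm d}(T)$.*

Indeed, the Cauchy-Schwarz inequality gives

$$\frac1{P(\Delta)}=\frac{\Delta J^2}{A_2}\le\Delta\int_{-\infty}^0dg\,e^g\frac{(\partial_gq_\Delta)^2}{q_\Delta}<\frac2{\widehat\varphi_{\rm d}} .$$

The last step is strict because $\partial_gq_\Delta>0$ for $g>0$ as well. Applying this at the minimizer in Eq. (12) proves the claim.

### C. Monotonicity for $T\ge1$

For $0<\beta\le1$ and all $\Delta>0$, we will need

$$J'<0,\qquad J/A_0<1/2 . \tag{14}$$

Let $\Phi$ be the standard normal distribution function. The smoothing that defines $q_\Delta$ is symmetric with respect to $e^gdg$, so

$$2J'=\beta\int_0^\infty(\beta x^2-1)e^{-\beta x^2/2}\,\Omega(x)\,dx=\beta\int_0^\infty xe^{-\beta x^2/2}\,\partial_x\Omega\,dx ,$$

where $\Omega(x)=e^{-x}\Phi[(x-\Delta/2)/\sqrt\Delta]$. Because $\Omega$ is log-concave, $\partial_x\Omega$ changes sign at most once, from positive to negative. Lowering $\beta$ shifts weight to larger $x$, so it suffices to treat $\beta=1$.

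Let $n$ be the normal density of mean $-\Delta/2$ and variance $\Delta$. Then $\Omega(x)=\int_{-\infty}^xe^{y-x}n(y)dy$ and $n(-y)=e^yn(y)$. With $F(x)=(x^2-1)e^{-x^2/2}$, it follows that

$$2J'=\int_0^\infty n(y)\,[H(y)+H(0)]\,dy,\qquad H(y)=\int_y^\infty e^{y-x}F(x)\,dx .$$

Here $H(0)=-A_1(0)=-0.344\ldots$ The positive part of $F$ has maximum $2e^{-3/2}$ and integral $e^{-1/2}$. Placing all of it where $e^{y-x}$ is largest gives

$$H(y)\le2e^{-3/2}(1-e^{-e/2})=0.331\ldots,$$

and thus $J'<0$.

The ratio $J/A_0$ is therefore largest at $\Delta=0$, where it equals $1-A_1(0)/A_0(0)$. The mean overlap $A_1(0)/A_0(0)$ decreases with $\beta$ and equals $0.525\ldots$ at $\beta=1$. This completes Eq. (14).

## IV. Results and discussion

### A. Gapped inherent states

Suppose that $\chi_t$ is bounded and $\liminf\lambda_t>0$. By Eq. (11), $R(t,s)$ decays exponentially in $t-s$. Along any sequence as in Sec. II D, we then have $\chi_t\to\chi$, $R(t,0)\to0$, and $\|m_t-\chi f_t\|\to0$.

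Inserting the last relation in Eq. (1) gives $\|m_t-a(g_t)_-\|\to0$. Using Eq. (6), every limit point of $\Delta_t$ thus satisfies

$$\Delta=a^2\rho A_2,\qquad 1=a\rho J,\qquad c=\rho A_0,\qquad p=(1-a)\rho A_1 . \tag{15}$$

The first two relations give $\rho=P(\Delta)$. By Eq. (10), $\Delta A_0/A_2=a^2c<1$, so $\Delta<\Delta_{\rm G}$. A gapped state can therefore be reached only if $\widehat\varphi\ge\widehat\varphi_{\rm SF}(T)$.

### B. Algebraic relaxation

Let $D(t)=\sup_{s\ge t}\Delta(s,t)$ be the displacement that remains after time $t$.

**Result 2.** *Let $0<T\le\infty$ and $\widehat\varphi<\widehat\varphi_{\rm SF}(T)$. If the quench is jammed, then*

$$t^2D(t)\to\infty,\qquad \limsup_{t\to\infty}\,t^{3/2}D(t)>0 . \tag{16}$$

*In particular, $v_t$ is not $o(t^{-7/4})$, and $e_t-e_\infty$ is not $o(t^{-5/2})$.*

The last two statements follow from Eq. (16), because $\sqrt{D(t)}\le\int_t^\infty v$ and $\int_t^{2t}v\le\sqrt{t(e_t-e_\infty)}$. If $m_t$ does not converge in norm, $D$ stays away from zero and there is nothing to prove. We hence assume that $m_t\to m_\infty$.

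*The limit is marginal.* We have $\langle f_sf_\infty\rangle\ge0$ for all $s$, and $\langle f_sf_\infty\rangle\ge e_\infty$ for $s$ beyond some $t_0$. Since $m=Rf$,

$$\chi_t\le t_0+\|m_t\|\,\|f_\infty\|/e_\infty ,$$

which is bounded. By Eq. (8), $c_t$ converges. Section IV A excludes $\lambda_\infty>0$, so Eq. (10) gives

$$a^2c_\infty=1,\qquad \lambda_\infty=0,\qquad |\lambda_t|\le K\Delta(t,\infty)^{1/3}\ \text{ for large } t . \tag{17}$$

Note also that $m_\infty\ge\chi f_\infty\ne0$.

We now show that a marginal state regenerates a small Gaussian fluctuation almost undiminished, but with a delay. The construction is related to Bolthausen's analysis of the TAP iteration [16].

*One regeneration step.* Call a function $u\ge0$ *admissible* if $u_t=\langle\zeta m_t\rangle$ for some $\|\zeta\|\le1$, and write $U=u_\infty$. Then

$$|u_t-U|\le\Delta(t,\infty)^{1/2}.$$

In addition, $\mathbb E z_tz_s-u_tu_s$ is positive semidefinite. We may thus write $z=z'+uZ$, with $Z$ standard normal and independent of $z'$.

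Fix $(h_0,z')$ and regard $m_\infty$ and $h_\infty$ as functions of $Z$. We have $-\partial_Zm_t=(G\theta u)_t\ge0$. Keep only a window before $t$ in this integral, let $t\to\infty$, and then enlarge the window. Section II D shows that $m_\infty$ is nonincreasing and Lipschitz, with

$$-\partial_Zm_\infty\ge aU\quad\text{wherever }h_\infty<0 .$$

We claim that

$$h_\infty(Z)<-U|Z-\tilde Z|\quad\Longrightarrow\quad|m_\infty(Z)-m_\infty(\tilde Z)|\ge aU|Z-\tilde Z| . \tag{18}$$

If the contact persists between $Z$ and $\tilde Z$, this follows from the slope bound. It always persists for $\tilde Z>Z$, because $\partial_Zh_\infty\le U$.

Otherwise, let $Z_1$ be the smallest point of $[\tilde Z,Z]$ at which $h_\infty\ge0$. Since $h_\infty-m_\infty$ has slope $U$, we have $m_\infty(Z_1)-m_\infty(Z)\ge U(Z-Z_1)$. The slope bound applies on $[\tilde Z,Z_1)$, and Eq. (18) follows.

Now take $\tilde Z$ to be an independent copy of $Z$, and let $\mathcal B=\{Z:h_\infty<0\}$. Then

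$$\tfrac12\mathbb E[(Z-\tilde Z)^2;\,Z,\tilde Z\notin\mathcal B]\le\Pr(\mathcal B^c)\,\mathbb E[Z^2]=\Pr(\mathcal B^c).$$

The pairs with at least one member in $\mathcal B$ therefore contribute at least $\Pr(\mathcal B)$ to $\frac12\mathbb E(Z-\tilde Z)^2=1$. Removing those that fail the condition of Eq. (18) leaves

$$\langle\mathrm{Var}_Z\,m_\infty\rangle\ge a^2U^2\Big[c_\infty-\big\langle(Z-\tilde Z)^2\,\mathbb 1\{-U|Z-\tilde Z|\le h_\infty<0\}\big\rangle\Big].$$

As in Eq. (7), the subtracted term is at most $\rho e^{\bar\chi}U\,\mathbb E[|Z-\tilde Z|^3e^{-z_\infty-\Delta_\infty/2}]\le KU$. By Eq. (17), there is thus a constant $K_0$, independent of $u$, such that for $K_0U\le1$

$$U^+\equiv\langle\mathrm{Var}_Z\,m_\infty\rangle^{1/2}\ge U-K_0U^2 . \tag{19}$$

Choose $\zeta=(m_\infty-\mathbb E_Zm_\infty)/U^+$ and set $u^+_t=\langle\zeta m_t\rangle$, so that $u^+_\infty=U^+$. The Gaussian covariance identity gives

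$$u_t^+=\langle\eta\,(G\theta u)_t\rangle,\qquad \eta=-\int_0^1d\xi\;\mathbb E_{\tilde Z}\big[(\partial_Z\zeta)(\xi Z+\sqrt{1-\xi^2}\,\tilde Z)\big]\ge0 . \tag{20}$$

In the normalized Hermite basis, passing from $\zeta$ to $-\eta$ lowers the degree $n$ by one and divides the coefficient by $\sqrt n$. Hence $\|\eta\|\le1$. Since $u^+\ge0$, it is again admissible.

*Iteration.* Enlarge $K_0$ so that $1/(2K_0)\le\|m_\infty\|$, and let $U_j=1/[2K_0(j+1)]$. These values satisfy $U_j-K_0U_j^2\ge U_{j+1}$. Start from $u^{(0)}_t\propto\langle m_\infty m_t\rangle$, and scale each iterate down as needed. This produces admissible functions $u^{(j)}$ with $u^{(j)}_\infty=U_j$.

The initial function is $R$ applied to a source bounded by $\sqrt{2\rho}$. By Eq. (20), $u^{(j)}$ is the time integral of that source against $w_j$, paired with a product of $j$ functions of norm at most one. Equation (11) then yields

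$$u^{(j)}_t\le\sqrt{2\rho}\;t\,\exp\big(-\alpha j+2\sqrt\rho\,\alpha^2t+\Lambda_t\big),\qquad \Lambda_t=\int_0^t|\lambda| .$$

Let $\ell=\Lambda_t+\ln t$, which is $o(t)$. Choose $\alpha=\sqrt{\ell/t}$ and $j=\lceil(2\sqrt\rho+4)\sqrt{t\ell}\,\rceil$. Then $u^{(j)}_t\le\sqrt{2\rho}\,t^{-2}\ll U_j$, and admissibility implies

$$\Delta(t,\infty)\ge\big(U_j-u^{(j)}_t\big)^2\ge\frac{K}{t\,(\Lambda_t+\ln t)} . \tag{21}$$

Because $\Lambda_t=o(t)$, the first part of Eq. (16) follows. If $\Delta(t,\infty)$ were $o(t^{-3/2})$, Eq. (17) would give $\Lambda_t=o(t^{1/2})$, contradicting Eq. (21). This proves Result 2.

Together, Results 1 and 2 exclude exponential relaxation to a jammed state throughout the liquid phase, on the dynamical line, and in a strip beyond it.

### C. Exponential relaxation and inherent state memory

**Result 3.** *Let $1\le T<\infty$ and $\widehat\varphi>\widehat\varphi_{\rm SF}(T)$. Exclude the finitely many densities for which $\rho$ is a critical value of $P$ on $(0,\Delta_{\rm G}]$. Then $v_t$ decays exponentially. The MSD $\Delta_t$ converges to the smallest root $\Delta_*$ of $P(\Delta)=\rho$, and*

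$$e_\infty=\frac\rho2\Big(1-\frac1{\rho J(\Delta_*)}\Big)^2A_2(\Delta_*)>0,\qquad\lambda_\infty>0 . \tag{22}$$

The excluded set is finite because $P$ is analytic and is strictly decreasing near zero.

*A barrier for the MSD.* Suppose that $\Delta_1$ satisfies

$$P(\Delta_1)<\rho,\qquad \Delta_1J(\Delta_1)\le A_2(\Delta_1)/2 , \tag{23}$$

and set $a_1=1/[\rho J(\Delta_1)]$, which is then below $1/2$. We show that, for all $t$,

$$\Delta_t<\Delta_1,\qquad k_t\ge1/a_1-1>0 . \tag{24}$$

From $f\ge g_--m$ and Eq. (6), we always have

$$k_t\ge\rho J(\Delta_t)-\beta\langle m_tf_0\rangle\ge\rho J(\Delta_t)-1 .$$

Since $J$ decreases, the second inequality in Eq. (24) follows from the first.

Suppose that $\Delta_t$ reaches $\Delta_1$ for a first time. Then $\dot\Delta_t\ge0$ and $\langle m_t(m_t-m_s)\rangle\ge0$ for $s\le t$. Equation (5) thus gives

$$\langle m_tf_t\rangle\ge k_t\Delta_1\ge(\rho J-1)\Delta_1 .$$

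On the other hand, for $\mu\ge0$ we have pointwise

$$m(g_--m)_+\le\mu m^2+\frac{g_-^2}{4(1+\mu)} .$$

Equation (23) ensures that $\|m\|\le\|g_-\|/2$, so we may choose $1+\mu=\|g_-\|/(2\|m\|)$. This gives

$$\langle m_tf_t\rangle\le\sqrt{\rho A_2\Delta_1}-\Delta_1 .$$

The two bounds together imply $\rho\le P(\Delta_1)$, a contradiction. Equation (24) is thus established.

*Convergence.* Under the hypotheses of Result 3, $\Delta_*<\Delta_{\rm G}$ and $P'(\Delta_*)<0$. Take $\Delta_1<\Delta_{\rm G}$ slightly above $\Delta_*$, with no other root in between. By Eq. (14), $\Delta_1J/A_2<J/A_0<1/2$, so Eq. (23) holds.

Equations (6) and (24) give $\chi_t\le a_1/(1-a_1)$. We also have $c_t\le\rho A_0(\Delta_1)$, because $\theta\le\mathbb 1\{g<0\}$ and $A_0$ increases. Every limit point in Sec. II D therefore has

$$a^2c\le a_1^2\,\rho A_0(\Delta_1)<\frac{\Delta_1A_0(\Delta_1)}{A_2(\Delta_1)}<1 .$$

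By Eq. (10), $\liminf\lambda_t>0$, and Sec. IV A applies. The only available root is $\Delta_*$. Hence $\Delta_t\to\Delta_*$, and $f\to(1-a)g_-$ gives Eq. (22).

*Rate.* Let $a$, $\chi$, $c$, $J$, and $\Delta$ now denote their limiting values. Set $b=\dot\Delta_t/2=\langle m\dot m\rangle$ and $r=\dot m+a\theta\dot g$. Completing a square in Eq. (9), with $\|\dot m\|=v$, gives

$$-\tfrac12\tfrac d{dt}v^2=(1-a)\langle\theta\dot g^2\rangle-(p_t+1/\chi)v^2+W,\qquad W=\langle(\theta+1/\chi)r^2\rangle . \tag{25}$$

By Eq. (15), $p_t+1/\chi\to(1-a)c$.

In the notation of Sec. II C, $\dot g=(b/\Delta_t)Y+z_\perp$, where $z_\perp$ is an independent Gaussian of variance $v^2-b^2/\Delta_t$. Integration by parts over $Y$ gives

$$\langle\mathbb 1\{g<0\}\,\dot g^2\rangle=\rho A_0v^2+2\rho J'b^2,\qquad \langle g_-\dot g\rangle=-\rho Jb ,$$

with the functions evaluated at $\Delta_t$.

The indicators $\theta$ and $\mathbb 1\{g<0\}$ differ on a set of vanishing weight, and $\langle\mathbb 1\{g<0\}\dot g^4\rangle\le Kv^4$. Using also $\|m-ag_-\|\to0$, we obtain

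$$\langle\theta\dot g^2\rangle=cv^2-2\rho|J'|b^2+o(v^2),\qquad\langle rm\rangle=(1-a)b+o(v).$$

Because $\langle m^2/(\theta+1/\chi)\rangle\to a\Delta$, the Cauchy-Schwarz inequality yields

$$W\ge\frac{(1-a)^2b^2}{a\Delta}-o(v^2).$$

The right side of Eq. (25) is consequently at least $(1-\vartheta)W-o(v^2)$, where

$$\vartheta=\frac{2\Delta|J'|}{(1-a)J}.$$

From Eq. (12), $\Delta P'/P=-(1-a)(1-\vartheta)$ at $\Delta_*$. Hence $\vartheta<1$.

Finally,

$$v\le\|r\|+a\|\theta\dot g\|\le\sqrt{\chi W}+[a\sqrt c+o(1)]\,v ,$$

and $a\sqrt c<1$, so $W\ge Kv^2$ at late times. Thus $dv^2/dt\le-Kv^2$, which proves Result 3.

Equation (22) gives the IS energy, and hence its memory of the initial temperature, exactly in this regime. It also shows that the instantaneous quench has the same final energy and MSD as adiabatic state following.

### D. High-density limit

As $\beta\to0$, we have $A_0\to1$, $A_2\to2$, $\Delta_{\rm G}\to2$, and $J/\beta\to B(\Delta)$, where

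$$B(\Delta)=\int dg\,e^gg_-\,\mathbb E(g+\Delta/2+\sqrt\Delta Z)_-=(4-\Delta)\Phi(-x)+2\sqrt\Delta\,\Phi'(x)$$

and $x=\sqrt\Delta/2$. Its derivative is $B'=-\Phi(-x)$. Using $\Phi(-x)\le\Phi'(x)/x$, one finds that $\Delta B^2$ increases on $(0,2]$. Equations (12) and (13) therefore give

$$\frac{2T^2}{\widehat\varphi_{\rm SF}}\to B(2)^2=1.845,\qquad \frac{2T^2}{\widehat\varphi_{\rm d}}\to\max_\Delta\tfrac12\Delta B(\Delta)=2.112 .$$

The maximum is at the root $x=1.266$ of $(2x^2-1)\Phi(-x)=x\Phi'(x)$. At fixed large density, we conclude that

$$T_{\rm SF}/T_{\rm d}\to0.935 . \tag{26}$$

The barrier of Eq. (24) does not require $\Delta_1<\Delta_{\rm G}$. Take $\Delta_1=3$, for which $T^2/P\to\frac32B(3)^2=1.960$ and $\Delta_1J/A_2\to0$. Equation (23) then holds at high density whenever $T\ge1$ and $T/T_{\rm d}$ stays below $0.963$.

In that range the MSD is bounded. The quench is also jammed, because $k_t=\beta\langle f_tf_0\rangle$ stays away from zero. The threshold in Eq. (26) therefore separates two jammed regimes (Table I).

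**Table I.** GD relaxation as $\widehat\varphi\to\infty$, for $T\ge1$ and outside the exceptional densities of Result 3.

| $T/T_{\rm d}$ | Outcome | MSD | Velocity decay |
|---|---|---|---|
| below 0.935 | jammed, gapped | bounded | exponential |
| 0.935 to 0.963 | jammed | bounded | no faster than $t^{-7/4}$ |
| above 0.963 | not determined here | not determined here | no faster than $t^{-7/4}$, if jammed |

## V. Conclusion

Two questions that Ref. [13] could only approach by extrapolation are now answered within the DMFT. First, exponential relaxation is impossible in a jammed quench from the liquid, and the velocity exponent obeys $\psi\le7/4$. Second, the state-following and dynamical transitions remain distinct as $d\to\infty$. For $T\ge1$, their separation is given exactly by Eqs. (12) and (13). It amounts to 6.5% in temperature at high density, in line with the expectation of Ref. [13] that any difference should be small. The middle row of Table I further shows that non-exponential relaxation does not require an unbounded drift of the MSD.

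Several problems remain. Our bound on $\psi$ lies well above the measured value near $3/4$, and we do not expect it to be sharp. For $T<1$, we have shown that Eq. (12) limits the region of exponential relaxation to a jammed state, but not that this whole region is realized. We also determine neither the jamming density nor whether the MSD diverges after a quench from $T=\infty$. The walker representation of Eq. (5), which holds at all times and densities, may offer a way to approach these questions.
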